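\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\A}{\mat{A}}
\newcommand{\mD}{\mat{D}}
\newcommand{\mG}{\mat{G}}
\newcommand{\mH}{\mat{H}}
\newcommand{\mI}{\mat{I}}
\newcommand{\mL}{\mat{L}}
\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mS}{\mat{S}}
\newcommand{\mU}{\mat{U}}
\newcommand{\mV}{\mat{V}}
\newcommand{\azero}{\boldsymbol{\alpha}_0}
\newcommand{\ainf}{\boldsymbol{\alpha}_{\infty}}
\newcommand{\sval}{\mathfrak{s}}
\newcommand{\sstar}{\Sigma^\star}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vecm}{\operatorname{vec}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

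\title{A Union Bound for Weighted Automata and a Short Proof\\ of the Approximate Minimization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the error made by truncating a weighted automaton in singular value
canonical form. Balle, Panangaden and Precup bounded this error, in the $\ell^2$
norm, in terms of the discarded Hankel singular values. We give a short
combinatorial proof of their theorem, in the sharp form they obtained later. The
error is the total weight of the paths that visit a deleted state. When these
paths are collected one time step after another, Pythagoras' theorem shows that
they obey a union bound, and this is the whole error analysis. The same argument
applies to weighted tree automata.
\end{abstract}

\section{Introduction}\label{sec:intro}

Approximate minimization asks for an automaton of prescribed size that behaves
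almost like a given larger one. For weighted finite automata (WFA), Balle,
Panangaden and Precup \cite{bpp15} introduced a canonical form, the singular
value automaton (SVA), whose states correspond to the singular values $\sval_1
\geq \cdots \geq \sval_n$ of a Hankel matrix. Their main theorem says that
keeping only the first $\hat n$ states causes a squared $\ell^2$ error of at most
$C_f \sqrt{\sval_{\hat n+1} + \cdots + \sval_n}$, where $C_f$ depends only on the
function $f$ being approximated. This paper contributes the following.
\begin{itemize}
\item A union bound for the error caused by deleting states from a WFA, proved by
sorting paths according to the state they occupy at a given time.
\item As an immediate consequence, the main theorem of \cite{bpp15}, with an
explicit constant and no added hypothesis.
\item The same bound, with the same proof, for weighted tree automata.
\end{itemize}

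The original proof builds an automaton with $4n^2$ states for the squared error
and estimates the norms of several sums of Kronecker products. It is carried out
under an additional assumption on one of these norms, whose removal is only
sketched. In the journal version \cite[Theorem~7.1]{bpp19} the same authors prove
the stronger bound $\sval_{\hat n+1}^2 + \cdots + \sval_n^2$, through matrix
computations based on the fixed-point equations of the Gram matrices. A bound of
this form had been obtained by Kulesza, Jiang and Singh \cite{kjs15} for a
weighted loss in spectral learning of predictive state representations. They
express the reduced model through shift operators and a projection, and follow
the error in its state vector.\footnote{Our descriptions of the methods of
\cite{bpp19} and \cite{kjs15} are from memory. No proof below relies on either
paper.} These two papers are the closest to ours, and the sharp inequality
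belongs to them. A different line of work finds optimal approximations in the
spectral norm for one-letter alphabets \cite{lbpr24}.

The principle that squared truncation errors add up because of orthogonality is
not ours either. We know it from \cite{kjs15} and from the analysis of
hierarchical and tensor-train decompositions \cite{grasedyck,oseledets}. Our
simplification is to apply it directly to sets of paths in the original automaton.
The reduced model then needs no algebraic description at all. There is no
auxiliary automaton, fixed-point equation, shift or projection operator, or matrix
inequality, and one need not show first that the reduced automaton realizes a
square-summable function.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:sva} recalls the
canonical form and verifies the algorithm that computes it, so that no lemma of
\cite{bpp15} is assumed. The theorem and its complete proof are in
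Section~\ref{sec:approx}. Section~\ref{sec:discuss} treats tightness and trees,
and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

\subsection{Notation}

We write $[n] = \{1,\ldots,n\}$, $\otimes$ for the Kronecker product, and $\rho$
for the spectral radius. The set of strings over a finite alphabet $\Sigma$ is
$\sstar$, and $|w|$ is the length of $w$. The Hilbert space $\ell^2$ consists of
the functions $g : \sstar \to \R$ with $\norm{g}_2^2 = \sum_w g(w)^2 < \infty$.

\subsection{Weighted Automata, Paths, and Hankel Matrices}

A WFA with $n$ states is a tuple $A = \langle \azero, \ainf,
\{\A_\sigma\}_{\sigma \in \Sigma} \rangle$ with $\azero, \ainf \in \R^n$ and
$\A_\sigma \in \R^{n \times n}$. It realizes the function $f(w) = \azero^\top
\A_w \ainf$, where $\A_w = \A_{w_1} \cdots \A_{w_m}$ for $w = w_1 \cdots w_m$. A
\emph{path} on $w$ is a sequence $(q_0,\ldots,q_m) \in [n]^{m+1}$. It is in state
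$q_t$ at \emph{time} $t$, and its \emph{weight} is
\[
\azero(q_0)\, \A_{w_1}(q_0,q_1) \cdots \A_{w_m}(q_{m-1},q_m)\, \ainf(q_m) \enspace.
\]
Expanding the matrix product shows that $f(w)$ is the total weight of the paths on
$w$.

The \emph{forward} and \emph{backward functions} of state $i$ are
\[
p_i(x) = (\azero^\top \A_x)(i) \enspace, \qquad s_i(y) = (\A_y \ainf)(i) \enspace.
\]
Thus $p_i(x)$ sums the weights of the paths on $x$ that end in $i$, without the
final factor, and $s_i(y)$ sums those of the paths on $y$ that start in $i$,
without the initial factor. We have $f(xy) = \sum_i p_i(x) s_i(y)$. In other
words, the \emph{Hankel matrix} $\mH_f(x,y) = f(xy)$ factors as $\mH_f = \mP
\mS^\top$, where $\mP$ and $\mS$ have columns $p_i$ and $s_i$.

The least number of states needed to realize $f$ is denoted by $\rank(f)$, and a
WFA attaining it is \emph{minimal}. We quote one classical fact, which is used
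only to check that the algorithm of the next section is well defined.

\begin{theorem}[Carlyle--Paz, Fliess; see \cite{br11}]\label{thm:rank}
If $f$ is realized by a WFA, then $\rank(f) = \rank(\mH_f)$.
\end{theorem}

\section{The Canonical Form}\label{sec:sva}

The definition and the algorithm in this section come from \cite{bpp15}. Only the
definition enters the error analysis.

\subsection{Singular Value Automata}

\begin{definition}
A WFA is a \emph{singular value automaton} if its forward and backward functions
lie in $\ell^2$ and
\begin{equation}\label{eq:sva}
\mP^\top \mP = \mS^\top \mS = \mD = \diag(\sval_1,\ldots,\sval_n)
\quad \text{with} \quad \sval_1 \geq \cdots \geq \sval_n > 0 \enspace.
\end{equation}
\end{definition}

Equivalently, $\mP = \mU \mD^{1/2}$ and $\mS = \mV \mD^{1/2}$ where $\mU$ and
$\mV$ have orthonormal columns, so that $\mH_f = \mU \mD \mV^\top$ is a singular
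value decomposition (SVD). This is how the definition is phrased in \cite{bpp15}.
In particular, the $\sval_i$ are the singular values of $\mH_f$ and depend only on
$f$.

\subsection{Computing the Canonical Form}

The procedure \texttt{ComputeSVA} receives a minimal WFA $A$ with
$\rho(\A^\otimes) < 1$, where $\A^\otimes = \sum_\sigma \A_\sigma \otimes
\A_\sigma$. It forms the $n \times n$ matrices $\mG_p$ and $\mG_s$ whose entries,
listed as vectors, are
\[
\vecm(\mG_p)^\top = (\azero \otimes \azero)^\top (\mI - \A^\otimes)^{-1} \enspace,
\qquad
\vecm(\mG_s) = (\mI - \A^\otimes)^{-1} (\ainf \otimes \ainf) \enspace.
\]
From their spectral decompositions it obtains square factors with $\mG_p = \mL_p
\mL_p^\top$ and $\mG_s = \mL_s \mL_s^\top$. It then takes an SVD $\mL_p^\top \mL_s
= \tilde{\mU} \mD \tilde{\mV}^\top$ and returns $A' = \langle \mQ^\top \azero,
\mQ^{-1} \ainf, \{\mQ^{-1} \A_\sigma \mQ\} \rangle$, where
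\begin{equation}\label{eq:Q}
\mQ = \mL_p^{-\top} \tilde{\mU} \mD^{1/2} \enspace, \qquad
\mQ^{-1} = \mD^{1/2} \tilde{\mV}^\top \mL_s^{-1} \enspace.
\end{equation}

\begin{proposition}\label{prop:sva}
The automaton $A'$ is well defined, realizes the same function as $A$, and is an
SVA.
\end{proposition}
\begin{proof}
Since $(\mI - \A^\otimes)^{-1} = \sum_{t \geq 0} \sum_{|x| = t} \A_x \otimes
\A_x$, we have $\mG_p(i,j) = \sum_t \sum_{|x|=t} p_i(x) p_j(x)$. Taking $i = j$
gives $p_i \in \ell^2$, and so $\mG_p = \mP^\top \mP$. Likewise $s_i \in \ell^2$
and $\mG_s = \mS^\top \mS$. Both matrices are positive definite, because $\mP
\mS^\top$ has rank $n$ by Theorem~\ref{thm:rank}. Hence the two matrices in
\eqref{eq:Q} exist, and their product is indeed $\mL_p^{-\top} (\mL_p^\top \mL_s)
\mL_s^{-1} = \mI$. It follows that $A'$ realizes the same function, with forward
and backward matrices $\mP \mQ$ and $\mS \mQ^{-\top}$. By \eqref{eq:Q} their Gram
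matrices are $\mQ^\top \mG_p \mQ = \mD$ and $\mQ^{-1} \mG_s \mQ^{-\top} = \mD$.
\end{proof}

\section{Approximate Minimization by a Union Bound}\label{sec:approx}

To \emph{delete} a set of states from a WFA is to remove the corresponding entries
of $\azero$ and $\ainf$, and the corresponding rows and columns of each
$\A_\sigma$. The algorithm $\texttt{SVATruncation}(A,\hat n)$ of \cite{bpp15}
deletes the states $\hat n+1, \ldots, n$ from $\texttt{ComputeSVA}(A)$.

\begin{theorem}\label{thm:main}
Let $A$ be a minimal WFA with $n$ states that realizes $f$ and satisfies
$\rho(\A^\otimes) < 1$, and let $0 < \hat n < n$. The function $\hat f$ realized
by $\textup{\texttt{SVATruncation}}(A,\hat n)$ satisfies
\begin{equation}\label{eq:main}
\norm{f - \hat f}_2^2 \;\leq\; \sval_{\hat n+1}^2 + \cdots + \sval_n^2
\;\leq\; C_f \sqrt{\sval_{\hat n+1} + \cdots + \sval_n} \enspace,
\end{equation}
where $\sval_1 \geq \cdots \geq \sval_n$ are the singular values of $\mH_f$ and
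$C_f = (\sval_1^3 + \cdots + \sval_n^3)^{1/2}$.
\end{theorem}

The outer inequality is \cite[Theorem~11]{bpp15}. That statement also assumes
$\sum_w |f(w)| < \infty$, which we do not need. Repeated singular values are
allowed, and the bound holds whichever SVA the algorithm selects.

Deleting states removes exactly the paths that visit them. If path weights were
probabilities, we would bound the loss by adding up the chances of being in a
deleted state at time $0, 1, 2, \ldots$. Here the weights have signs and the loss
is measured in $\ell^2$, but orthogonality lets the same reasoning go through.

\begin{lemma}[Union bound]\label{lem:union}
Let $f$ be realized by a WFA with $p_i, s_i \in \ell^2$ for all $i$, and suppose
that the $s_i$ are pairwise orthogonal. If $\hat f$ is the function realized after
deleting a set $K$ of states, then
\[
\norm{f - \hat f}_2^2 \leq \sum_{i \in K} \norm{p_i}_2^2 \, \norm{s_i}_2^2 \enspace.
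\]
\end{lemma}
\begin{proof}
Let $g_t(w)$ be the total weight of the paths on $w$ that visit $K$ strictly
before time $t$. Then $g_0 = 0$, and on strings shorter than $t$ we have $g_t =
g_{t+1} = f - \hat f$.

Every other string is uniquely of the form $xy$ with $|x| = t$. Let $r_i(x)$ be
the part of $p_i(x)$ contributed by paths that visit $K$ strictly before time $t$.
Sort the paths on $xy$ by their state $i$ at time $t$. For $i \notin K$ the
functions $g_t$ and $g_{t+1}$ count the same paths, while for $i \in K$ the
function $g_{t+1}$ counts all of them. Hence
\begin{equation}\label{eq:split}
g_t(xy) = \sum_{i} r_i(x) s_i(y) \enspace, \qquad
g_{t+1}(xy) = \sum_{i \notin K} r_i(x) s_i(y) + \sum_{i \in K} p_i(x) s_i(y) \enspace.
\end{equation}
As functions of $y$, these are orthogonal expansions with the same coefficients
outside $K$. By Pythagoras' theorem,
\begin{equation}\label{eq:step}
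\sum_y g_{t+1}(xy)^2 \leq \sum_y g_t(xy)^2 + \sum_{i \in K} p_i(x)^2 \norm{s_i}_2^2 \enspace.
\end{equation}
Summing over $|x| = t$ and adding the shorter strings gives $\norm{g_{t+1}}_2^2
\leq \norm{g_t}_2^2 + \sum_{|x| = t} \sum_{i \in K} p_i(x)^2 \norm{s_i}_2^2$.
Therefore, for every $t$,
\[
\sum_{|w| < t} \bigl(f(w) - \hat f(w)\bigr)^2 \leq \norm{g_t}_2^2
\leq \sum_{i \in K} \norm{p_i}_2^2 \, \norm{s_i}_2^2 \enspace. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sva}, the automaton being truncated realizes $f$ and
satisfies \eqref{eq:sva}. So its $s_i$ are orthogonal and $\norm{p_i}_2^2 =
\norm{s_i}_2^2 = \sval_i$. The first inequality in \eqref{eq:main} is
Lemma~\ref{lem:union} with $K = \{\hat n+1,\ldots,n\}$. The second is the
Cauchy--Schwarz inequality for $\sum_{i > \hat n} \sval_i^{3/2} \sval_i^{1/2}$.
\end{proof}

The hypothesis on the spectral radius served only to run \texttt{ComputeSVA}. Thus
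\eqref{eq:main} holds for the truncation of any SVA, however it was obtained.

\section{Technical Discussions}\label{sec:discuss}

The proof is now complete. We add two remarks, on how much the union bound loses
and on how far it reaches.

\subsection{Tightness of the Bound}

The first inequality in \eqref{eq:main} can be an equality, for any prescribed
list of discarded values. Take $\Sigma = \{a_1,\ldots,a_k\}$ and $c_1 \geq \cdots
\geq c_k > 0$, and put $\gamma = (\sum_j c_j^2)^{1/2}$. Consider the WFA with $n =
k+2$ states whose nonzero weights are
\[
\azero(1) = \ainf(2) = \sqrt{\gamma} \enspace, \qquad
\A_{a_j}(1,j+2) = \A_{a_j}(j+2,2) = \sqrt{c_j/\gamma} \quad (j \in [k]) \enspace.
\]
It realizes the function with $f(a_j a_j) = c_j$ and all other values zero. Its
forward functions have disjoint supports and squared norms $\gamma, \gamma, c_1,
\ldots, c_k$, and so do its backward functions. It is therefore an SVA. Deleting
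state $j+2$ erases the value $c_j = \sval_{j+2}$ and changes nothing else. Hence
$\norm{f - \hat f}_2^2 = \sum_{i > \hat n} \sval_i^2$ whenever $2 \leq \hat n <
n$.

\subsection{Weighted Tree Automata}

Rabusseau, Balle and Cohen \cite{rbc16} extended the canonical form to trees and
bounded the truncation error on trees of limited size. The union bound controls
the error on all trees at once. We have not compared this consequence with the
later treatment in \cite{br22}, and claim no priority for it.

Consider finite full binary trees with leaves labeled by $\Sigma$. A \emph{run} of
a weighted tree automaton assigns a state in $[n]$ to each node. Its weight is the
product of an initial weight for the state at the root, a transition weight for
the states at each internal node and its two children, and a terminal weight for
the state and label of each leaf. The value $f(w)$ is the total weight of the runs
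on the tree $w$.

A \emph{context} $x$ is a tree with one leaf replaced by a hole, and $xy$ denotes
the result of filling the hole with the tree $y$. Let $p_i(x)$ sum the runs on $x$
with state $i$ at the hole, which contributes no terminal weight. Let $s_i(y)$ sum
the runs on $y$ with state $i$ at the root, without the initial weight. The
\emph{singular value tree automata} of \cite{rbc16} are those satisfying
\eqref{eq:sva}.

\begin{theorem}
If a singular value tree automaton realizes $f$, and realizes $\hat f$ after the
states $i > \hat n$ are deleted, then $\sum_w (f(w) - \hat f(w))^2 \leq \sum_{i >
\hat n} \sval_i^2$, where $w$ ranges over all trees.
\end{theorem}
\begin{proof}
List the possible node addresses $u_0, u_1, \ldots \in \{0,1\}^\star$ in order of
nondecreasing depth. Let $g_t(w)$ be the total weight of the runs on $w$ that have
a state of $K = \{\hat n+1,\ldots,n\}$ at one of $u_0, \ldots, u_{t-1}$. If $w$
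has no node at $u_t$, then $g_{t+1}(w) = g_t(w)$. Otherwise $w = xy$ for a unique
context $x$ with its hole at $u_t$ and a unique tree $y$. None of $u_0, \ldots,
u_{t-1}$ lies in the subtree $y$, so \eqref{eq:split} and \eqref{eq:step} hold as
written, with $r_i(x)$ the part of $p_i(x)$ coming from runs that meet $K$ at one
of these addresses. Each context occurs for exactly one $t$, so summing
\eqref{eq:step} gives $\norm{g_t}_2^2 \leq \sum_{i \in K} \sval_i^2$ for all $t$.
On any finite set of trees $g_t = f - \hat f$ once $t$ is large, and the claim
follows.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

The error bound for SVA truncation rests on two facts: deleting states deletes
paths, and different states of an SVA have orthogonal backward functions. The rest
of the canonical form serves to identify the cost $\norm{p_i}_2^2 \norm{s_i}_2^2$
of deleting state $i$ with $\sval_i^2$. The argument compares $\hat f$ only with
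$f$. It would be interesting to know whether a similar count of paths can compare
it with the best $\ell^2$ approximation having $\hat n$ states.

\end{document}
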